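\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\title[A short proof of the ordered $3k-2$ theorem]
{Small doubling in ordered groups:\\ a short proof of the $3k-2$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Freiman, Herzog, Longobardi, Maj, Plagne and Stanchescu determined the
non-abelian ordered groups generated by a set of $k\geq 4$ elements whose
square has $3k-2$ elements. We give a short proof of their theorem, starting
from the definitions.
\end{abstract}

\maketitle


\section{Introduction}

For subsets $A$ and $B$ of a group $G$, put
$$
AB=\{ab \mid a\in A,\ b\in B\}\quad\text{and}\quad A^2=AA.
$$
An {\em inverse problem of small doubling type} asks what can be said about a
finite set $S$, or about the subgroup $\langle S\rangle$ which it generates,
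when $S^2$ is not much larger than $S$. For sets of $k$ integers, Freiman's
$3k-4$, $3k-3$ and $3k-2$ theorems \cite{F} give exact answers. The theory for
arbitrary groups is surveyed in \cite{BGT}.

Exact answers are also known when $G$ is an {\em ordered group}, that is, when
$G$ carries a total order which is preserved by both left and right
multiplication. Freiman, Herzog, Longobardi and Maj \cite[Theorem 1.3]{FHLM}
showed that in such a group
$$
|S^2|\geq 3|S|-2
$$
whenever $\langle S\rangle$ is non-abelian. Tringali \cite{T} extended this
bound to ordered semigroups and Pandey \cite{P} gave another proof of it. For
recent work on one-sided orders, see \cite{MN}.

The case of equality is harder. The groups $\langle S\rangle$ which occur when
$|S|\geq 4$ are listed in the main theorem of Freiman, Herzog, Longobardi, Maj,
Plagne and Stanchescu \cite[Theorem 5]{FHLMPS}. The description of the sets $S$
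themselves in \cite{FHLMPRS} builds on that theorem. The original proof, which
is the only one known to us, goes through six lemmas and three propositions,
with long case distinctions, and quotes four results from \cite{FHLM}. Our
purpose is to give a much shorter proof which quotes nothing.


\section{The result and the plan of the proof}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and $C_G(A)$ for the centralizer
of $A$ in $G$. A set is called {\em abelian} if its elements commute pairwise.
As in \cite{FHLMPS}, an ordered group is {\em young} if it has one of the
following four types:
\begin{itemize}
\item[(i)] $\langle a,b\rangle$, where $[a,b]$ commutes with $a$ and with $b$,
\item[(ii)] $\langle a\rangle\times\langle b,c\rangle$, where $c\neq 1$ and
either $c^b=c^2$ or $(c^2)^b=c$,
\item[(iii)] $\langle a,b\rangle$, where $a\neq 1$ and $a^b=a^2$,
\item[(iv)] $\langle a,b\rangle$, where $a\neq 1$, $a^{b^2}=aa^b$ and
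$[a,a^b]=1$.
\end{itemize}

We prove the bound of \cite{FHLM} and the theorem of \cite{FHLMPS} together.

\begin{Thm}
\label{main}
Let $S$ be a finite non-abelian subset of an ordered group. Then
$|S^2|\geq 3|S|-2$. If equality holds and $|S|\geq 4$, then
$\langle S\rangle$ is young.
\end{Thm}

Section \ref{seclem} contains two counting lemmas. Section \ref{secab} treats
sets which are abelian apart from one element, and Sections \ref{secthree} and
\ref{secfour} treat sets of three and four elements. The theorem follows in
Section \ref{secproof} by removing an extreme element of $S$.

This inductive scheme is that of \cite{FHLMPS}, whose statements we number as
in the arXiv version; for the inequality alone it also appears in \cite{P}.
The length of the original proof lies in the cases at which the induction
stops, and we handle the two main ones differently.

First, if $S=A\cup\{y\}$ with $A$ abelian, we do not enumerate the ways in
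which $yA$ and $Ay$ can interlace, as is done in
\cite[Proposition 3]{FHLMPS}. Conjugation by $y$ is an increasing bijection
between two subsets of $A$, and its first two values already give the required
relations.

Second, if $|S|=4$, we count the products which lie outside the centralizer of
a commuting pair. This replaces Lemmas 5--8 of \cite{FHLMPS}, and the
classification of triples in Proposition 1 of that paper is no longer needed.

In addition, symmetry reduces the six configurations of
\cite[Proposition 2]{FHLMPS} to two. The device used in the second of them, a
commutator conjugate to its own inverse, is taken from there.

\medskip

From now on $G$ is an ordered group. Conjugation by an element of $G$ is then
an increasing map. We shall sometimes {\em reverse the multiplication}, that
is, replace $G$ by its opposite group with the same order. This changes neither
the set $S^2$ nor the pairs of elements which commute. Nor does it change the
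isomorphism type of $\langle S\rangle$, because $g\mapsto g^{-1}$ is an
isomorphism from any group to its opposite.


\section{Counting products: two general lemmas}
\label{seclem}

Both lemmas are known in substance; compare \cite[Proposition 2.4]{FHLM} for
the first and \cite[Lemmas 3 and 4]{FHLMPS} for the second.

\begin{Lemma}
\label{outside}
Let $A\subseteq G$ be a finite abelian set and let $y\in G\setminus C_G(A)$.
Then:
\begin{itemize}
\item[(a)] $y^n\notin C_G(A)$ for every integer $n\neq 0$,
\item[(b)] the set $P_y=yA\cup Ay\cup\{y^2\}$ is disjoint from $C_G(A)$, and
$$
|P_y|=|A\cup A^y|+1\geq |A|+2.
$$
\end{itemize}
\end{Lemma}

\begin{proof}
Choose $a\in A$ with $a^y\neq a$. As conjugation is increasing, the sequence
$(a^{y^n})_{n\in\mathbb Z}$ is strictly monotone. This proves (a) and, $A$ being
finite, shows that $A^y\neq A$. Now (b) follows, since $A\subseteq C_G(A)$ and
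the set $yA\cup Ay=y(A\cup A^y)$ does not contain $y^2$.
\end{proof}

In particular, an element which commutes with $y^n$ for some $n\neq 0$ commutes
with $y$.

\begin{Lemma}
\label{remove}
Let $S\subseteq G$ be a finite non-abelian set, let $z$ be its largest or its
smallest element, and put $T=S\setminus\{z\}$. Then $|S^2|\geq |T^2|+3$. If
equality holds and $|S|\geq 4$, then $\langle T\rangle=\langle S\rangle$.
\end{Lemma}

\begin{proof}
Reversing the order if necessary, let $z=\max S$, and put $y=\max T$. The
products $yz$, $zy$, $z^2$ exceed $y^2=\max T^2$, which gives the inequality if
$yz\neq zy$.

If $yz=zy$, let $s$ be the largest element of $S$ outside the abelian group
$H=\langle y,z\rangle$. Reversing the multiplication if necessary, assume that
$sz\leq zs$. Suppose that $zs=uv$ with $u,v\in T$. Then $zs=uv<zv$ and
$sz\leq uv<uz$, so $u,v>s$. Hence $u,v\in H$, and so $s\in H$, a contradiction.
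Thus the three products $zs<zy<z^2$ lie outside $T^2$.

If equality holds and $|S|\geq 4$, then $zt\in T^2$ for some $t\in S$. Here
$t\neq z$, so $z\in\langle T\rangle$.
\end{proof}


\section{The structure of $\langle S\rangle$: an abelian set and one more element}
\label{secab}

\begin{Proposition}
\label{plusone}
Let $S=A\cup\{y\}\subseteq G$, where $A$ is finite and abelian and
$y\notin C_G(A)$. Then $|S^2|\geq 3|S|-2$. If equality holds and $|S|\geq 4$,
then $\langle S\rangle$ is young of type (i) or (ii).
\end{Proposition}

\begin{proof}
Write $A=\{a_1<\dots<a_n\}$. The set $A^2\subseteq C_G(A)$ contains the $2n-1$
elements
\begin{equation}
\label{chain}
a_1^2<a_1a_2<a_2^2<\dots<a_{n-1}a_n<a_n^2.
\end{equation}
By Lemma \ref{outside},
$$
|S^2|=|A^2|+|P_y|\geq (2n-1)+(n+2)=3|S|-2.
$$

Assume that equality holds and $n\geq 3$. Then \eqref{chain} lists all of
$A^2$. For $1<i<n$ the product $a_{i-1}a_{i+1}$ lies strictly between
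$a_{i-1}a_i$ and $a_ia_{i+1}$, so it equals $a_i^2$. Therefore
$$
A=\{a_1,a_1c,\dots,a_1c^{n-1}\},\quad\text{where } c=a_1^{-1}a_2>1.
$$
Moreover $|A\cup A^y|=n+1$, so $B=\{a\in A\mid a^y\in A\}$ has $n-1\geq 2$
elements. Each of $B$ and $B^y$ is the progression $A$ with one term deleted,
so the ratio of its two smallest elements is $c$ or $c^2$. Conjugation by $y$
sends the two smallest elements of $B$, in order, to those of $B^y$. With
$a=\min B$, we obtain $\langle S\rangle=\langle a,c,y\rangle$ and
\begin{equation}
\label{action}
a^y=ac^e,\quad (c^p)^y=c^q,\quad\text{where } e\in\mathbb Z
\text{ and } p,q\in\{1,2\}.
\end{equation}

\noindent Case 1: $p=q$.

By Lemma \ref{outside}(a), $c$ commutes with $y$. Thus $c$ is central in
$\langle S\rangle$ and $A^y=Ac^e$. Since $|A\cap A^y|=n-1$, we have $e=\pm1$.
So $[a,y]=c^{\pm1}$, and $\langle S\rangle=\langle a,y\rangle$ is young of
type (i).
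\medskip

\noindent Case 2: $p\neq q$.

Now $t=e/(p-q)$ is an integer, and by \eqref{action} the element $d=ac^{pt}$
satisfies $d^y=ac^{e+qt}=d$. Hence $d$ is central in $\langle S\rangle$. Choose
$b\in\{y,y^{-1}\}$ with $c^b=c^2$. Then
$\langle S\rangle=\langle d\rangle\langle b,c\rangle$. To see that this product
is direct, and so young of type (ii), we check that $\langle b,c\rangle$ has
trivial center.

The rules $c^mb=bc^{2m}$ and $b^{-1}c^m=c^{2m}b^{-1}$ bring every element of
$\langle b,c\rangle$ to the form $b^ic^mb^{-j}$. If this element is central, it
equals its conjugate $c^mb^{i-j}$. Then $c^m$ commutes with $b$, and $b^{i-j}$
commutes with $c$. As $bc\neq cb$, Lemma \ref{outside}(a) gives $m=i-j=0$.
\end{proof}


\section{The structure of $\langle S\rangle$: cardinality 3}
\label{secthree}

\begin{Proposition}
\label{three}
Let $S=\{x<y<z\}\subseteq G$, where $xy\neq yx$, $yz\neq zy$ and $|S^2|=7$.
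Then $\langle S\rangle$ is young of type (iii) or (iv).
\end{Proposition}

\begin{proof}
The seven products $x^2,xy,yx,y^2,yz,zy,z^2$ are distinct, so they exhaust
$S^2$. Reversing the multiplication if necessary, assume that $xz\leq zx$.
Then $xy<xz\leq zx<zy$. Since also $xz<yz$ and $yx<zx$, we get
\begin{equation}
\label{corners}
xz\in\{yx,y^2\}\quad\text{and}\quad zx\in\{yz,y^2\}.
\end{equation}
If $xz=zx=y^2$, then $x$ commutes with $y^2$ and hence with $y$, which is
excluded. So $xz=yx$ or $zx=yz$. Condition \eqref{corners} is symmetric in $x$
and $z$, and the inequalities $x<y<z$ will not be used again, so we may assume
that $xz=yx$. With $c=x^{-1}y\neq 1$, we then have
$$
y=xc,\quad z=cx,\quad \langle S\rangle=\langle c,x\rangle.
$$

If $zx=yz$, then $cx^2=xc^2x$. Thus $c^x=c^2$, which gives type (iii).

If $zx=y^2$, then $cx^2=xcxc$. Writing $d=c^x$, this reads $d^x=dc$, whence
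$$
[c,d]^x=[d,dc]=[d,c]=[c,d]^{-1}.
$$
Conjugation preserves each of the conditions $g>1$ and $g<1$, while inversion
exchanges them. So $[c,d]=1$ and $c^{x^2}=cc^x$, which gives type (iv).
\end{proof}


\section{The structure of $\langle S\rangle$: cardinality 4}
\label{secfour}

\begin{Proposition}
\label{four}
Let $S=\{w<x<y<z\}\subseteq G$. Suppose that $|S^2|=10$ and that $S$ has no
abelian subset of three elements. Then:
\begin{itemize}
\item[(a)] $xy\neq yx$,
\item[(b)] if $wx=xw$ and $yz=zy$, then $\langle S\rangle$ is young of
type (i).
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Suppose that $A=\{x,y\}$ is abelian, and put $C=C_G(A)$. The three elements
of $A^2$ lie in $C$, so $|S^2\setminus C|\leq 7$. By hypothesis $w,z\notin C$.
The subsets $P_w$ and $P_z$ of $S^2\setminus C$ given by Lemma \ref{outside}
have at least four elements each, so they meet.

A common element is neither $w^2$ nor $z^2$, and for $a,a'\in A$ we have
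$wa<a'z$ and $aw<za'$. Hence $aw=a'z$ or $wa=za'$ for some $a,a'\in A$, and
either equation forces $a>a'$. Reversing the multiplication if necessary, we
may thus assume that $yw=xz$. Then $zw=x^{-1}yw^2\notin C$, and
$$
w^2<wx<wy<xz=yw<zw<zx<zy<z^2
$$
are eight elements of $S^2\setminus C$, a contradiction.
\medskip

(b) Put $A=\{w,x\}$, $B=\{y,z\}$ and $M=AB\cup BA$. No element of either pair
centralizes the other pair, so $M$ is disjoint from $C_G(A)\supseteq A^2$ and
from $C_G(B)\supseteq B^2$. As $|A^2\cup B^2|=6$, we have $|M|=4$. By (a),
reversing the multiplication if necessary, we may assume that $xy<yx$. Then
\begin{equation}
\label{mixed}
M=\{wy<xy<yx<zx\}.
\end{equation}
Since $wy<wz<xz$, the product $wz$ is neither the smallest nor the largest
element of $M$. So $wz\in\{xy,yx\}$, and therefore
$$
\langle S\rangle=\langle w,x,y\rangle=\langle x,y,z\rangle.
$$
Neither $w$ nor $z$ is central in this group, so $yw\neq wy$ and $xz\neq zx$.
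As $yw<yx$ and $xz>xy$, the list \eqref{mixed} leaves only $yw=xy$ and $xz=yx$.
In other words,
$$
[x,y]=x^{-1}w=z^{-1}y.
$$
Thus $\langle S\rangle=\langle x,y\rangle$, and $[x,y]$ commutes with both $x$
and $y$.
\end{proof}


\section{The structure of $\langle S\rangle$: proof of Theorem \ref{main}}
\label{secproof}

\begin{proof}
We use induction on $k=|S|\geq 2$. If $S$ has an abelian subset of $k-1$
elements, as it does when $k=2$, then Proposition \ref{plusone} gives both
assertions. So assume that it has none. Then
$$
T=S\setminus\{\max S\}\quad\text{and}\quad V=S\setminus\{\min S\}
$$
are non-abelian. By Lemma \ref{remove} and the induction hypothesis,
$$
|S^2|\geq |T^2|+3\geq 3(k-1)-2+3=3k-2,
$$
and the same holds with $V$ in place of $T$.

Suppose now that $|S^2|=3k-2$ and $k\geq 4$. Then $|T^2|=|V^2|=3(k-1)-2$, and
Lemma \ref{remove} gives
$$
\langle S\rangle=\langle T\rangle=\langle V\rangle.
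$$
If $k\geq 5$, this group is young by induction. If $k=4$, write
$S=\{w<x<y<z\}$. By Proposition \ref{four}(a), $xy\neq yx$. If $wx\neq xw$ or
$yz\neq zy$, then Proposition \ref{three} applies to $T$ or to $V$,
respectively. Otherwise Proposition \ref{four}(b) applies. In each case
$\langle S\rangle$ is young.
\end{proof}


\end{document}
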